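\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}

\title{Diffeomorphisms of the 4-sphere, commutators and loops of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gay proved that every smooth mapping class of the $4$--sphere comes from a loop of $2$--spheres in a connected sum of copies of $S^2\times S^2$, and that the loops avoiding a parallel copy of their starting position give the subgroup generated by an explicit list of twists along Montesinos twins. We give simpler proofs of both theorems. Earlier proofs of the first pass from a Hatcher--Wagoner family to a loop using either the light bulb theorem or Quinn's stable isotopy theorem. We use instead the elementary fact that diffeomorphisms fixing a standard system of spheres commute up to isotopy. For the second, a commutator and a telescoping sum replace all of the $5$--dimensional handle theory.
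\end{abstract}

\maketitle

\section{Introduction}

Let $G=\pi_0(\Diff^+(S^4))$ be the smooth mapping class group of the $4$--sphere. Any two of its elements have representatives supported in disjoint balls, so $G$ is abelian, and we write it additively. In~\cite{Gay}, Gay describes all of $G$ by loops of embedded $2$--spheres and finds explicit generators for a natural subgroup. The purpose of this paper is to simplify the proofs of these two results. Everything below is smooth, and $\simeq$ means ``is isotopic to''.

Let $X_n=\#^n(S^2\times S^2)$ and fix distinct points $p,p'\in S^2$. In the $i$'th summand consider the spheres
\[ a_i=\{p\}\times S^2,\qquad b_i=S^2\times\{p\},\qquad b'_i=S^2\times\{p'\}, \]
and let $A$, $B$ and $B'$ be their unions over $i$. Let $X_n^\dagger$ be $X_n$ punctured once away from these spheres, and let $\cS_n=\Emb(\amalg^nS^2,X_n^\dagger)$, based at $B$. The subspace $\cS^0_n$ consists of the embeddings whose $i$'th sphere meets $a_j$ transversely in $\delta_{ij}$ points, and the subspace $\widehat{\cS}_n$ consists of those that miss $B'$. Both inclusions are denoted $\imath$. Adding a summand at the puncture, together with its sphere $b_{n+1}$, gives a map $\jmath:\cS_n\to\cS_{n+1}$ that respects these subspaces. The subscript $\infty$ indicates the resulting direct limits of fundamental groups.

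Surgery on $B$ turns $X_n$ into $S^4$. Surgery on each member of a loop in $\cS_n$ therefore produces an $S^4$--bundle over the circle, and taking monodromy defines a homomorphism $\cH_n:\pi_1(\cS_n)\to G$. (In~\cite{Gay} the notation is $\cS_{2,n}(S^4)$ and $\cH_{2,n}$.) The first result is:

\begin{theorem}[Gay]\label{T:Surj}
The homomorphisms $\cH_n$ have the following properties.
\begin{enumerate}
\item $\cH_{n+1}\circ\jmath_*=\cH_n$, so there is a limit homomorphism $\cH_\infty:\pi_1(\cS_\infty)\to G$.
\item $\cH_\infty$ is surjective.
\item $\cH_\infty$ vanishes on $\imath_*(\pi_1(\cS^0_\infty))$.
\end{enumerate}
\end{theorem}

The substance is in (2). Every proof we know, including ours, starts from two classical facts. Each element of $G$ is pseudoisotopic to the identity~\cite{KM}, and each pseudoisotopy of $S^4$ is described by a family of $2$-- and $3$--handles without handle slides~\cite{Cerf,HW}. These facts yield only a \emph{path} of spheres, from $B$ to some other system geometrically dual to $A$. The problem is to obtain a loop with the right monodromy.

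Gay closes the path using Gabai's light bulb theorem~\cite{LightBulb}. Krannich and Kupers~\cite{KK} deduce (2), and a generalization to other simply connected $4$--manifolds, from work of Kreck~\cite{Kreck} and from Quinn's stable isotopy theorem~\cite{Quinn}. Their deduction is brief because the problem is absorbed into Quinn's theorem, whose proof, completed in~\cite{GGHKP}, analyzes the finger and Whitney moves along the same path. Gabai's alternative proof of stable isotopy for diffeomorphisms~\cite[Theorem~2.5]{Gabai} again uses the light bulb theorem.

Our argument does not examine the path at all. It records only that some mapping class of $X_n$ has one representative fixing $A$ and another fixing $B$. The classes fixing $A$ commute with one another, and so do those fixing $B$. When $n$ is even, a product of two classes, one of each kind, carries $A$ to $B$. Conjugating by this product turns the first representative into one that fixes $B$, without changing its isotopy class. The quotient of the two representatives fixing $B$ then gives the loop.

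To state the second result, recall that a \emph{Montesinos twin} $W=(R,S)$ consists of two embedded $2$--spheres in $S^4$ with exactly two intersection points, both transverse. The boundary of a regular neighborhood $\nu(W)$ is a $3$--torus $S^1_l\times S^1_R\times S^1_S$. The last two factors are meridians of $R$ and $S$, and the first, the \emph{longitude}, is null-homologous in $S^4\setminus(R\cup S)$. The \emph{twin twist} $\tau_W$ is supported in a collar of this $3$--torus, where it is a Dehn twist of $[-1,1]\times S^1_l$ times the identity of $S^1_R\times S^1_S$. Orientation conventions affect only the sign of $[\tau_W]\in G$.

Suppose that an embedded torus $T\subset S^1\times S^3$ contains a circle $c=S^1\times\{\mathrm{pt}\}$ and has the form $S^1\times(\text{arc})$ near $c$. Surgery on $c$ turns $S^1\times S^3$ into $S^4$ and $T$ into a sphere $R$, which forms a twin with the belt sphere $S$ of the surgery. The twins $W(i)$ drawn in~\cite{Gay} are the ones obtained in this way from the tori $T(i)$ of Budney and Gabai~\cite{BG}.

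\begin{theorem}[Gay]\label{T:Twins}
The subgroup $\cH_\infty(\imath_*(\pi_1(\widehat{\cS}_\infty)))$ of $G$ is generated by the classes $[\tau_{W(i)}]$, $i\geq1$.
\end{theorem}

Here the main task is to pass from loops of many spheres to loops of one circle in $S^1\times S^3$, where a computation of Budney and Gabai applies. Gay does this with a parametrized $5$--dimensional dotted handle calculus, followed by Chenciner's theorem on eliminating swallowtails. We do it with a commutator and a telescoping sum. For a single sphere, the closest earlier argument is that of Fern\'andez, Gay, Hartman and Kosanovi\'c~\cite{FGHK}. They compare loops of circles with loops of spheres through diffeomorphisms of $S^1\times S^2\times I$, using a splitting due to Kosanovi\'c and Teichner, and our Lemma~\ref{L:Parallel} is a version of that idea. Gay and Hartman~\cite{GH} have shown that the subgroup in Theorem~\ref{T:Twins} has order at most two; we do not use this.

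The results we quote are stated as Theorems~\ref{T:Classical} and~\ref{T:BG}, and both are also inputs to~\cite{Gay}. Otherwise we need only basic differential topology, including isotopy extension, the connectedness of $\Diff^+(S^2)$, and the \emph{disk theorem}: equally oriented embeddings of a finite disjoint union of $4$--balls in a connected $4$--manifold are ambiently isotopic. Section~\ref{S:Setup} fixes notation and proves parts (1) and (3) of Theorem~\ref{T:Surj}, and Section~\ref{S:Surj} proves part (2). The last two sections prove Theorem~\ref{T:Twins}.

\section{From ambient isotopies to diffeomorphisms of $S^4$}\label{S:Setup}

As in~\cite{KK}, we compute monodromy by isotopy extension. Let $M$ be a closed, connected, oriented $4$--manifold and let $k\in\{1,2\}$. A \emph{framed system} $C$ of $k$--spheres in $M$ is the germ along $\amalg(S^k\times\{0\})$ of an embedding $\amalg(S^k\times\R^{4-k})\to M$. We use the same letter for the union of the spheres.

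The surgered manifold $M/C$ is obtained from $M\setminus C$ by attaching, for each sphere, a neighborhood of $\{0\}\times S^{3-k}$ in $\R^{k+1}\times S^{3-k}$. The gluing identifies $(u,rv)$ with $(ru,v)$, for unit vectors $u,v$ and small $r>0$. Thus $M/C$ contains a framed \emph{belt system} $C^*$, and $(M/C)/C^*=M$. A diffeomorphism $h:M\to M'$ induces a diffeomorphism $h/C:M/C\to M'/hC$, smoothly in families. Since the gluing is equivariant, reparametrizing a sphere by an element of $O(k+1)\times O(4-k)$ does not change $M/C$. We call such reparametrizations \emph{rigid}.

Let $\Diff(M;C)$ be the group of diffeomorphisms of $M$ that are the identity near $C$. If $M/C\cong S^4$, we get a homomorphism
\[ \Diff(M;C)\to G,\qquad f\mapsto[f/C]. \]
Because $G$ is abelian, the choice of oriented identification with $S^4$ does not matter. In particular, for every orientation preserving $h$,
\begin{equation}\label{E:Conj}
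[hfh^{-1}/hC]=[f/C].
\end{equation}
Applying this to an ambient isotopy supported where $f=\id$, we see that $[f/C]$ is unchanged when $C$ is isotoped within an open set on which $f=\id$. For $k=2$ it therefore depends only on the submanifold underlying $C$, since $\Diff^+(S^2)$ is connected and $\pi_2(SO(2))=0$.

Now let $C_t$ be a loop of framed systems based at $C$. Choose an ambient isotopy $f_t$ with $f_0=\id$ and $f_tC=C_t$. The maps $f_t/C$ trivialize the family $M/C_t$ over $[0,1]$, so the monodromy of the loop is $[f_1/C]$. Conversely, any isotopy from $\id$ to an element of $\Diff(M;C)$ drags $C$ around a loop.

A loop of rigid reparametrizations has zero monodromy. Since $\pi_{k+1}(SO(4-k))=0$, such loops generate the fundamental group of the space of framings of a fixed embedding. Hence monodromy depends only on the homotopy class of the unframed loop. When $k=2$, every loop can be framed, again because $\pi_2(SO(2))=0$. Also, a generic loop of $2$--spheres misses a given point, so the puncture imposes no restriction. We conclude that
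\begin{equation}\label{E:Image}
\cH_n(\pi_1(\cS_n))=\{[f/B] : f\in\Diff(X_n;B),\ f\simeq\id\text{ in }\Diff^+(X_n)\}.
\end{equation}

Write $a,b,b'$ for the three standard spheres in $X_1=S^2\times S^2$, and let $P$ be a closed regular neighborhood of $a\cup b$. The complement of $P$ is a ball, and both $X_1/a$ and $X_1/b$ are $4$--spheres. By the disk theorem, $P/a$ and $P/b$ are $4$--balls, and they are diffeomorphic relative to a collar of their common boundary.

\begin{lemma}\label{L:Easy}
Parts (1) and (3) of Theorem~\ref{T:Surj} hold.
\end{lemma}

\begin{proof}
For (1), take $f_t$ to be the identity near the puncture and extend it by the identity over the new summand. Surgery on $b_{n+1}$ turns that summand into a ball on which the induced map is the identity, so the class in $G$ is unchanged.

For (3), let $B_t$ be a loop in $\cS^0_n$. The intersection of its $i$'th sphere with $a_i$ determines a point of the domain $S^2$, a point of $a_i$, and an isomorphism from the tangent plane at the first point to the normal plane of $a_i$ at the second. Up to homotopy, these data range over a circle bundle over $S^2\times S^2$, whose fundamental group is generated by the fiber. The fiber is realized by rotating $b_i$ rigidly about the axis through $a_i\cap b_i$.

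After multiplying $B_t$ by such rotations, which have zero monodromy, we can therefore deform it so that the data are constant. Straightening near the intersection points, we can then assume that $B_t=B$ near $A$. Frame the loop so that the framing is also constant there, and choose $f_t$ to be the identity near $A$. Then $[f_1/A]=0$. Moreover $f_1$ is the identity on a neighborhood $\amalg^nP$ of $A\cup B$. A diffeomorphism $X_n/A\to X_n/B$ which is the identity outside this neighborhood conjugates $f_1/A$ to $f_1/B$. Hence $[f_1/B]=0$.
\end{proof}

\section{Surjectivity of $\cH_\infty$ by conjugation}\label{S:Surj}

We begin with the classical input. Let $\xi$ be the pair consisting of the height function $y$ and the vector field $\partial_y$ on $[0,1]\times S^4$. A \emph{standard birth} over a parametrized ball $\Delta\subset S^4$ changes $\xi$ inside the box $[0,1]\times\Delta$, by inserting Cerf's fixed model of a cancelling pair of critical points of indices $2$ and $3$. In the level $1/2$ this adds an $S^2\times S^2$ summand, whose factors are the belt sphere of the $2$--handle and the attaching sphere of the $3$--handle. The model comes from the function $y^3-\epsilon y-|u|^2+|v|^2$, with $u,v\in\R^2$. Reflecting both $u$ and $v$ gives a symmetry of the model that preserves the orientation of $\Delta$ and reverses the orientations of both spheres. A \emph{standard death} is a standard birth run backwards.

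\begin{theorem}[Kervaire--Milnor, Cerf, Hatcher--Wagoner]\label{T:Classical}
Let $\phi\in\Diff^+(S^4)$.
\begin{enumerate}
\item There is a diffeomorphism $\Phi$ of $[0,1]\times S^4$ equal to $\id$ at the bottom and to $\phi$ at the top.
\item There is a path of functions with gradient-like vector fields from $\xi$ to $\Phi^*\xi$ with three stages. The first consists of $n$ standard births in disjoint boxes. The second is a path of Morse functions without handle slides, in which the critical values of index $2$ stay below $1/2$ and those of index $3$ stay above. The third consists of $n$ standard deaths, in disjoint boxes for the product structure $\Phi^*\xi$.
\end{enumerate}
\end{theorem}

Part (1) holds because the homotopy sphere $D^5\cup_\phi D^5$ is standard, by~\cite{KM} and the $h$--cobordism theorem, so that $\phi$ extends over $D^5$. Part (2) is~\cite[Chapter~VI, Proposition~3]{HW}, with births and deaths put in the normal form of~\cite[Chapter~III]{Cerf}. Accounts in dimension four are in~\cite[Section~2]{GGHKP} and~\cite[Section~3.1]{KMPW}.

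We may assume that $n$ is even. Indeed, at each time the points of $\{0\}\times S^4$ whose flow lines fail to reach the top form a closed set of dimension at most $2$, and a generic path of points avoids these sets. An extra model pair can be carried along undisturbed in a thin box around the corresponding flow lines. (The same device is what allows independent births, or deaths, to be made simultaneous.)

The next proposition restates Theorem~\ref{T:Classical} in the middle level.

\begin{proposition}\label{P:TwoReps}
For every $\phi\in\Diff^+(S^4)$ there are an even number $n$ and diffeomorphisms $\alpha\in\Diff(X_n;A)$ and $\beta\in\Diff(X_n;B)$ such that
\[ \alpha\simeq\beta,\qquad[\alpha/A]=0,\qquad[\beta/B]=[\phi]. \]
\end{proposition}

\begin{proof}
Let $\xi_t$, $t\in[0,1]$, be the second stage of the path, and let $\Sigma_t$ be its level $1/2$. Let $A_t,B_t\subset\Sigma_t$ be the belt spheres of the $2$--handles and the attaching spheres of the $3$--handles. As there are no handle slides, each system moves by an isotopy. Identify $(\Sigma_0,A_0,B_0)$ with $(X_n,A,B)$, and number and orient the spheres continuously in $t$.

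Number the birth and death balls by their $2$--handles. By the disk theorem, some $\kappa\simeq\id_{S^4}$ carries each parametrized death ball to the corresponding birth ball. Replace $\Phi$ by $(\id\times\kappa)\circ\Phi$. Now $\xi_1=\Phi^*\xi_0$, and the bottom and top of $\Phi$ still represent $0$ and $[\phi]$.

The map $\Phi$ sends $(\Sigma_1,A_1,B_1)$ to $(X_n,A,B)$, respecting the numbering of the spheres of $A_1$. By first reparametrizing some death balls with the symmetry of the model, we arrange that it respects their orientations too. It then does the same for $B_1$, because the algebraic intersection numbers between the two systems are independent of $t$.

The Morse charts at a critical point form a space that retracts by rescaling to $O(2)\times O(3)$, and its components are distinguished by the orientations of the $5$--manifold and of the sphere. So we can choose Morse charts, varying smoothly with $t$, such that $\Phi$ carries those at $t=1$ to those at $t=0$. These charts frame $A_t$ and $B_t$, and the flow identifies $\Sigma_t/A_t$ with $\{0\}\times S^4$ and $\Sigma_t/B_t$ with $\{1\}\times S^4$; see~\cite[Section~3]{Milnor}.

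By isotopy extension there are families of diffeomorphisms $\alpha_t,\beta_t:X_n\to\Sigma_t$, both starting at the identity, with $\alpha_tA=A_t$ and $\beta_tB=B_t$ as framed systems. Put
\[ \alpha=\Phi\alpha_1\in\Diff(X_n;A),\qquad\beta=\Phi\beta_1\in\Diff(X_n;B). \]
Then $t\mapsto\alpha\alpha_t^{-1}\beta_t$ is an isotopy from $\alpha$ to $\beta$. Under the identifications given by the flow, $\alpha_t/A$ is an isotopy of $S^4$ starting at the identity, and $\Phi/A_1$ is the bottom of $\Phi$. Hence $[\alpha/A]=0$. The same reasoning at the top gives $[\beta/B]=[\phi]$.
\end{proof}

The rest of the proof takes place in $X_n$ and needs three elementary lemmas. The first ends with the familiar stacking argument, found for example in~\cite[Section~2]{FGHK}.

\begin{lemma}\label{L:Commute}
Any two elements of $\Diff(X_n;B)$ commute up to isotopy in $X_n$. The same is true for $\Diff(X_n;A)$.
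\end{lemma}

\begin{proof}
By symmetry it suffices to treat $B$. Write $X_n=N\cup N'$ as the double of $\natural^n(S^2\times D^2)$. Here $N$ is a regular neighborhood of the union of $B$ with disjoint arcs $\gamma_2,\dots,\gamma_n$, where $\gamma_i$ joins $b_1$ to $b_i$.

Let $f\in\Diff(X_n;B)$. The manifold $X_n\setminus B$ is the complement of $n$ circles in $S^4$, so it is simply connected. Homotopic systems of arcs in a $4$--manifold are isotopic, so after an isotopy $f$ fixes the arcs pointwise. It then twists the normal framing of $\gamma_i$ by an element of $\pi_1(SO(3))=\Z/2$. We can change this element by a further isotopy: rotate $b_i$ through a full turn about the axis through the endpoint of $\gamma_i$, damping the rotation out in a thin neighborhood of $b_i$. Thus we may assume that $f$ is the identity near $B\cup\gamma_2\cup\dots\cup\gamma_n$, and hence, after one more isotopy, that it is supported in the interior of $N'$.

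Finally, $N'\cong Q\times[0,1]$ with $Q=\natural^n(S^2\times[0,1])$. Given two diffeomorphisms supported in its interior, squeeze one into $Q\times(0,\frac12)$ and the other into $Q\times(\frac12,1)$. They now commute.
\end{proof}

Call two systems of $n$ disjoint $2$--spheres with trivial normal bundles \emph{dual} if they can be numbered so that the $i$'th sphere of one meets the $j$'th sphere of the other transversely in $\delta_{ij}$ points.

\begin{lemma}\label{L:Transitive}
If $C$ and $C'$ are both dual to $D$ in $X_n$, then there is $g\in\Diff(X_n;D)$ such that the submanifold $g(C)$ is isotopic to $C'$.
\end{lemma}

\begin{proof}
Frame $D$, and isotope $C$ and $C'$ so that they meet a tubular neighborhood of $D$ in the same normal disks. Each component of $D\cup C$, or of $D\cup C'$, has a neighborhood which is a plumbing of two trivial disk bundles. So there are embeddings $j,j':\amalg^nP\to X_n$ that agree near the copies of $a$, send these to the framed system $D$, and send the copies of $b$ to $C$ and to $C'$ respectively.

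Since $P/a$ is a ball, surgery turns $j$ and $j'$ into two equally oriented embeddings of $n$ balls in $X_n/D$. By the disk theorem, a diffeomorphism of $X_n/D$ carries the first embedding to the second. It is the identity near $D^*$, where the embeddings agree. It therefore induces $g\in\Diff(X_n;D)$ with $gj=j'$.
\end{proof}

\begin{lemma}\label{L:CommonDual}
If $n$ is even, some system $C\subset X_n$ is dual to both $A$ and $B$.
\end{lemma}

\begin{proof}
By taking connected sums we reduce to $n=2$. By the disk theorem, we may form $(X_2,A,B)$ using any balls disjoint from the spheres $a_i$ and $b_i$.

Choose $q\neq p$. The spheres $\{q\}\times S^2$ and $S^2\times\{q\}$ cross at $(q,q)$ like the coordinate axes of $\mathbb C^2$. Remove a small ball around this point from each of two copies of $S^2\times S^2$, and glue the boundaries by the orientation reversing map $(z,w)\mapsto(\bar w,z)$. The punctured $\{q\}\times S^2$ in each copy joins the punctured $S^2\times\{q\}$ in the other. The result is two disjoint spheres of self-intersection zero. One meets $b_1$ and $a_2$ once each, the other meets $a_1$ and $b_2$ once each, and there are no other intersections with $A\cup B$.
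\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Surj}]
By Lemma~\ref{L:Easy}, only (2) remains. Given $\phi$, take $n$, $\alpha$ and $\beta$ from Proposition~\ref{P:TwoReps}, and take $C$ from Lemma~\ref{L:CommonDual}. The systems $A$, $B$ and $C$ are pairwise dual, so Lemma~\ref{L:Transitive} provides
\[ g_B\in\Diff(X_n;B)\text{ with }g_B(A)\simeq C,\qquad g_A\in\Diff(X_n;A)\text{ with }g_A(C)\simeq B. \]
Hence there is $h\simeq g_Ag_B$ with $h(A)=B$.

By Lemma~\ref{L:Commute}, up to isotopy $g_A$ commutes with $\alpha$ and $g_B$ commutes with $\beta$. Since $\alpha\simeq\beta$, it follows that $h\alpha h^{-1}\simeq\beta$. Both $h\alpha h^{-1}$ and $\beta$ are the identity near $B$. Thus
\[ f=\beta\circ(h\alpha h^{-1})^{-1} \]
lies in $\Diff(X_n;B)$ and is isotopic to the identity. By~\eqref{E:Conj},
\[ [f/B]=[\beta/B]-[\alpha/A]=[\phi], \]
so $[\phi]$ is in the image of $\cH_n$ by~\eqref{E:Image}.
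\end{proof}

\section{Turning many spheres into a single circle}\label{S:Circle}

We now turn to Theorem~\ref{T:Twins}, whose proof does not use Section~\ref{S:Surj}. The following lemma describes the relevant monodromies without mentioning loops, and it treats circles and spheres alike.

\begin{lemma}\label{L:Parallel}
Let $k\in\{1,2\}$ and $M=S^k\times S^{4-k}$. For $x\neq x'$, give $C=S^k\times\{x\}$ and $C'=S^k\times\{x'\}$ their product framings. The monodromies of framed loops based at $C$ and disjoint from $C'$ are exactly the elements of the subgroup
\[ E_k=\{[f/C]-[f/C'] : f\in\Diff(M;C\cup C')\}\subset G. \]
Moreover $E_1=E_2$.
\end{lemma}

\begin{proof}
A loop disjoint from $C'$ extends to an ambient isotopy $f_t$ that is the identity near $C'$. Then $[f_1/C']=0$, so the monodromy $[f_1/C]$ lies in $E_k$.

Conversely, let $f\in\Diff(M;C\cup C')$. Choose an open ball $U$ around $x'$ such that $f=\id$ on $S^k\times U$. Take an isotopy of $S^{4-k}$ that starts at the identity, is fixed near $x'$, and moves $x$ into $U$. Let $r_t$ be its product with $\id_{S^k}$. The commutators
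\[ f_t=r_t^{-1}f^{-1}r_tf \]
start at $\id$ and are all the identity near $C'$, and $f_1$ is also the identity near $C$. So $f_tC$ is a loop disjoint from $C'$. By~\eqref{E:Conj} its monodromy is $[f/C]-[f/r_1C]$. Up to rigid reparametrization, $r_1C$ is isotopic to $C'$ within $S^k\times U$, so $[f/r_1C]=[f/C']$.

For the last statement, the complement of $b\cup b'$ in $S^2\times S^2$ is $S^2\times S^1\times\R$. Surgery on both spheres refills its ends to give $S^1\times S^3$, with parallel, product framed belt circles $c=b^*$ and $c'=(b')^*$. The correspondence $f\mapsto F=f/(b\cup b')$ is a bijection from $\Diff(S^2\times S^2;b\cup b')$ to $\Diff(S^1\times S^3;c\cup c')$. Surgery on a belt circle undoes one of the two surgeries, so $[F/c]=[f/b']$ and $[F/c']=[f/b]$. Hence $E_1=-E_2=E_2$.
\end{proof}

\begin{proposition}\label{P:OneCircle}
The subgroup $\cH_\infty(\imath_*(\pi_1(\widehat{\cS}_\infty)))$ equals the group of monodromies of loops of framed circles in $S^1\times S^3$ based at $c$.
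\end{proposition}

\begin{proof}
A generic loop of circles misses the circle $c'$, so by Lemma~\ref{L:Parallel} the second group is $E_1=E_2$. The same lemma shows that the image of $\pi_1(\widehat{\cS}_1)$ is $E_2$. It remains to see that every loop in $\widehat{\cS}_n$ has monodromy in $E_2$.

Extend such a loop to an ambient isotopy that is the identity near $B'$. It ends at some $f\in\Diff(X_n;B\cup B')$ with $[f/B']=0$. We pass from $B'$ to $B$ one sphere at a time, setting
\[ B^{(i)}=b_1\cup\dots\cup b_i\cup b'_{i+1}\cup\dots\cup b'_n. \]
Each $X_n/B^{(i)}$ is a $4$--sphere, and the monodromy of the loop is
\[ [f/B]=[f/B]-[f/B']=\sum_{i=1}^n\bigl([f/B^{(i)}]-[f/B^{(i-1)}]\bigr). \]
Surgery on the $n-1$ spheres shared by $B^{(i)}$ and $B^{(i-1)}$ turns $(X_n,b_i,b'_i)$ into $(S^2\times S^2,b,b')$, and turns $f$ into some $f^{(i)}\in\Diff(S^2\times S^2;b\cup b')$. The $i$'th term of the sum is $[f^{(i)}/b]-[f^{(i)}/b']$, which lies in $E_2$.
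\end{proof}

\section{From embedded tori to twin twists}

The final step follows Gay~\cite[Section~6]{Gay}; see also~\cite[Lemma~6]{GH}. We include the argument for completeness. Write $S^1=\R/\Z$.

\begin{theorem}[Budney--Gabai {\cite[Theorem~2.9 and Figure~4]{BG}}]\label{T:BG}
The group $\pi_1(\Emb(S^1,S^1\times S^3),c)$ is generated by the loop $\rho$ that rotates $c$ once along itself, together with the loops $t\mapsto T(i)(t,\cdot)$ for $i\geq1$. Here $T(i):S^1\times S^1\to S^1\times S^3$ are embedded tori with $T(i)(0,\cdot)=c$.
\end{theorem}

These are the tori used in the introduction to define $W(i)$. Another computation of this group, by means of the Dax invariant, is given in~\cite{Kosanovic}.

\begin{proof}[Proof of Theorem~\ref{T:Twins}]
Fix $i$, and write $T=T(i)$ and $W=W(i)=(R,S)$. The normal bundle of $T$ is trivial, since $H_2(S^1\times S^3)=0$. Choose a tubular neighborhood $D^2\times S^1\times S^1$ with coordinates $(r,\theta,t,s)$, where $(r,\theta)$ are polar coordinates on $D^2$, so that the $D^2$ and $t$ directions give the product framing of $c=\{r=0,\ t=0\}$.

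Surgery on $c$ turns this neighborhood into $\nu(W)$. On its boundary, the $\theta$--circle is a meridian of $R$ and the $s$--circle is a meridian of $S$. These meridians form a basis of $H_1(S^4\setminus(R\cup S))$ by Alexander duality. So, up to sign, the longitude has class $\lambda=(m,1,m')$ in the coordinates $(\theta,t,s)$, for some integers $m$ and $m'$.

Let $\chi:[0,1]\to[0,1]$ be nonincreasing, equal to $1$ near $0$ and to $0$ near $1$. For $\sigma\in[0,1]$ define
\[ f_\sigma(r,\theta,t,s)=\bigl(r,\ (\theta,t,s)+\sigma\chi(r)\lambda\bigr), \]
and extend by the identity. Then $f_1$ is the identity near $T$, so $f_\sigma c$ is a framed loop. Its underlying loop of embeddings is $\sigma\mapsto T(\sigma,\,\cdot+m'\sigma)$, which is homotopic to the $i$'th loop of Theorem~\ref{T:BG} multiplied by $\rho^{m'}$. The map $f_1/c$ is supported in a collar of $\partial\nu(W)$, where it is a Dehn twist in the direction of the longitude. The monodromy of this loop is therefore $\pm[\tau_{W(i)}]$.

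By Theorem~\ref{T:BG}, these loops and $\rho$ generate $\pi_1(\Emb(S^1,S^1\times S^3),c)$. The loop $\rho$ is rigid, so it has zero monodromy. Since monodromy depends only on the unframed homotopy class, the classes $[\tau_{W(i)}]$ generate the group of monodromies of all framed loops based at $c$. Proposition~\ref{P:OneCircle} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem{FGHK} E. Fern\'andez, D. T. Gay, D. Hartman and D. Kosanovi\'c, \emph{Grasper families of spheres in $S^2\times D^2$ and barbell diffeomorphisms of $S^1\times S^2\times I$}, arXiv:2412.07467.

\bibitem{LightBulb} D. Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. 33 (2020), 609--652.

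\bibitem{Gabai} D. Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem{GGHKP} D. Gabai, D. T. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{Gay} D. T. Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, arXiv:2102.12890.

\bibitem{GH} D. T. Gay and D. Hartman, \emph{Relations amongst twists along Montesinos twins in the 4-sphere}, arXiv:2206.02265.

\bibitem{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Kosanovic} D. Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

\bibitem{KK} M. Krannich and A. Kupers, \emph{On Torelli groups and Dehn twists of smooth 4-manifolds}, arXiv:2105.08904.

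\bibitem{Kreck} M. Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, in Algebraic Topology, Aarhus 1978, Lecture Notes in Math. 763, Springer (1979), 643--663.

\bibitem{KMPW} V. Krushkal, A. Mukherjee, M. Powell and T. Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

\bibitem{Milnor} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press (1965).

\bibitem{Quinn} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\end{thebibliography}

\end{document}
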